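\documentclass[11pt,reqno]{amsart}
\usepackage[centering,bottom=3.5cm,top=3.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\com}{\mathrm{com}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{Linear recurrences, regular numeration systems and undecidability}
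\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A positional numeration system is regular when the greedy representations of the integers form a regular language. Such a system satisfies a linear recurrence, and one would like to know which recurrences occur. Charlier and Kreczman recently characterized regular systems by means of alternate bases, and gave evidence against criteria phrased in terms of recurrence relations alone.
We prove that it is undecidable whether a linear recurrence with periodic coefficients has a regular numeration system among its solutions. Moreover, there is a single recurrence with constant coefficients for which it is undecidable whether given linear conditions on the initial values are met by a regular system. It can be built from any Perron number that is neither Pisot nor Salem. We also determine which sequences with a dominant root greater than one are ultimately arithmetic subsequences of regular systems. In particular, every Perron number is the product of a Parry alternate base.
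\end{abstract}

\keywords{Numeration systems, Regular languages, Alternate bases, Perron numbers, Undecidability}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An increasing sequence of integers $U$ starting with $1$ allows one to write every natural number as a word, by means of the greedy algorithm \cite{Fra}. Before finite automata can compute with these words, they must be able to recognize them. When they can, we say that the numeration system $U$ is regular. Integer bases are regular, and so are the systems defined by the minimal polynomial of a Pisot number \cite{FS}.

Shallit proved that a regular system satisfies a linear recurrence, and that the converse fails \cite{Sha}. This leaves the problem of telling which recurrences produce regular systems. Hollander studied it when $U_{n+1}/U_n$ converges to some $\beta>1$ \cite{Hol}. In that case $\beta$ must be a Parry number, and regularity is almost entirely governed by explicit polynomials attached to $\beta$. He conjectured that the general case reduces to this one: the recurrence should have a characteristic polynomial $M(X^p)$, where $M$ itself produces a regular system.

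Charlier and Kreczman \cite{CK} removed the dominant root hypothesis. They attach to a regular system an alternate base in the sense of \cite{CC}, prove that this base is Parry, and find the remaining conditions for regularity. Their characterization applies to one sequence at a time, since the alternate base varies with the initial conditions. They refute Hollander's conjecture for minimal polynomials, and their last section argues, on an example, that criteria depending only on recurrence relations are out of reach. It also leaves open the description of the initial conditions that lead to a Parry base.

The aim of this paper is to show that the obstacle is one of computability. We prove in Theorem~\ref{thm:main} and Corollary~\ref{cor:main} that no algorithm solves either of the following problems.
\begin{itemize}
\item Given a linear recurrence with periodic rational coefficients, decide whether some choice of initial conditions yields a regular numeration system.
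\item For one suitable linear recurrence with constant integer coefficients, fixed once and for all, decide whether a given linear subspace of initial conditions contains those of a regular numeration system.
\end{itemize}
Periodic coefficients are natural here, as the relations that govern regularity in \cite{CK} depend on the index modulo the length of the alternate base. The fixed recurrence can be built from any Perron number having another conjugate outside the closed unit disk, and every recursively enumerable set can be encoded.

Our second result determines what regularity does impose on the polynomial $M$. By Theorem~\ref{thm:sub}, a sequence $V$ of positive integers with $V_{n+1}/V_n\to b>1$ is ultimately of the form $(U_{pn})$, with $U$ regular, if and only if it ultimately satisfies a linear recurrence of which $b$ is a simple dominant root. So no trace of the Parry condition remains in $M$, and every Perron number is the product of a Parry alternate base.

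Let us relate this to earlier work. The product of a Parry alternate base is known to be a Perron--Frobenius eigenvalue \cite{CCMP}. Many Perron numbers are not Parry numbers \cite{Sol}; see \cite{HH} for the behavior of their powers. The existence and uniqueness of an alternate base with prescribed expansions of $1$ are treated in \cite{CKMP,SP}, whereas we prescribe the product. For this we adapt the cone argument with which Lind realized Perron numbers by nonnegative matrices \cite{Lin}, and which Thurston carried over to postcritically finite interval maps \cite{Thu}. The use of Galois conjugates to test the periodicity of greedy expansions comes from Schmidt \cite{Sch}. Undecidability results based on digit expansions are known for self-affine sets in the plane \cite{Dub,JK}. We know of no earlier one concerning the regularity of numeration systems.

The article is organized as follows. Section~\ref{sec:pos} collects the results that we quote. In Section~\ref{sec:scales} we replace numeration systems by simpler objects called scales, and in Section~\ref{sec:fill} we show how to complete a partly specified scale. This is enough for the result on subsequences, proved in Section~\ref{sec:sub}. Section~\ref{sec:trans} introduces our model of computation, and Section~\ref{sec:strategy} explains how it will be encoded. The encoding is built in Section~\ref{sec:build} and analyzed in Section~\ref{sec:runs}. We return to recurrences in Section~\ref{sec:undec}, and Section~\ref{sec:comments} discusses the hypotheses and what remains open.

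\section{Positional numeration systems}\label{sec:pos}

A \emph{positional numeration system} is a strictly increasing sequence of integers $U=(U_n)_{n\ge0}$ with $U_0=1$ and $U_{n+1}/U_n$ bounded. We write $\rep_U(n)$ for the greedy representation of $n$, and we call $U$ \emph{regular} if $0^*\rep_U(\N)$ is a regular language.

An \emph{alternate base} of length $p$ is a $p$-periodic sequence $(\beta_i)$ of real numbers $\beta_i\ge1$. Its \emph{product} is $\beta_0\cdots\beta_{p-1}$. Its $i$-th \emph{expansion of $1$} is the word $t_0t_1\cdots$ given by $r_0=1$, $t_j=\lfloor\beta_{i+j}r_j\rfloor$ and $r_{j+1}=\beta_{i+j}r_j-t_j$. The base is \emph{Parry} if all these words are ultimately periodic, a tail of zeros being allowed.

The next statement gathers Propositions 1, 4 and 21, Lemmas 3 and 6, and part of the proof of Proposition 10 of \cite{CK}. The first two items go back to \cite{Sha,Hol,Ber}.

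\begin{proposition}\label{prop:known}
Let $U$ be a positional numeration system.
\begin{enumerate}
\item The system $U$ is regular if and only if the language $\{\rep_U(U_n-1):n\ge0\}$ is regular. This language is then a finite union of sets $uv^*w$, where $u,v,w$ are words.
\item If $U$ is regular, then it satisfies a linear recurrence over $\Z$, and its eigenvalues of maximal modulus are products of a positive number by roots of unity.
\item If $U$ is regular and the limits $\beta_i=\lim_{n\to\infty}U_{np-i}/U_{np-i-1}$ exist for some $p$, then they form a Parry alternate base.
\end{enumerate}
\end{proposition}

A real number $b>1$ is a \emph{simple dominant root} of a polynomial if it is a simple root and all other roots have smaller modulus. A \emph{Perron number} is an algebraic integer that is a simple dominant root of its minimal polynomial. It is a Pisot or a Salem number exactly when its other conjugates all lie in the closed unit disk.

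\section{First step: From numeration systems to scales}\label{sec:scales}

In this section and the next, $M\in\Z[X]$ is a monic polynomial of degree $d$ with $M(0)\ne0$ and with a simple dominant root $b$. We let $\cA=\Q[X]/(M)$ and $\cA_\R=\R[X]/(M)$. We write $x$ for the class of $X$, which is invertible, and $\pi\colon\cA_\R\to\R$ for the evaluation at $b$. There is a unique $\omega\in\cA_\R$ with $x\omega=b\omega$ and $\pi(\omega)=1$, and
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}b^{-n}x^nv=\pi(v)\,\omega\qquad\text{for all }v\in\cA_\R.
\end{equation}
Linear forms on $\cA$ are tacitly extended to $\cA_\R$.

\begin{definition}
A \emph{scale} of length $p$ is a sequence $S=(s_n)_{n\in\Z}$ in $\cA$ such that $0<\pi(s_n)<\pi(s_{n+1})$ and $s_{n+p}=xs_n$ for all $n$. We identify it with the set of its terms. Its \emph{gaps} are the differences $s_{n+1}-s_n$. The scale is \emph{closed} if every gap is a term.
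\end{definition}

Whenever we insert a new term $s$ in a scale, it is understood that all the $x^ns$ with $n\in\Z$ are inserted.

When $M$ is irreducible, we use $\pi$ to identify $\cA$ with the field $K=\Q(b)\subset\R$. For $y>0$ in $K$, let $\lfloor y\rfloor_S$ be the largest term not exceeding $y$. Set $R(y)=y-\lfloor y\rfloor_S$ and $R(0)=0$. The remainders $R^j(y)$ tend to $0$, and the terms successively subtracted form the \emph{expansion} of $y$.

\begin{definition}
Suppose that $M$ is irreducible. An element $y\in K$ is \emph{periodic} for $S$ if $y\ge0$ and $R^j(y)=b^{-n}R^i(y)$ for some $j>i\ge0$ and $n\ge1$. The scale $S$ is \emph{Parry} if all its gaps are periodic.
\end{definition}

The number $0$ and the terms of $S$ are periodic. We will constantly use that if one of $y$, $by$, $R(y)$ is periodic, then all three are.

The terminology agrees with that of Section~\ref{sec:pos}. Indeed, write $s_{n+1}$ as $s_n$ plus the expansion of $s_{n+1}-s_n$. The multiplicities of $s_n,s_{n-1},\ldots$ in this sum are the digits of the expansion of $1$ in the base $(s_{n+1}/s_n,\,s_n/s_{n-1},\ldots)$. Hence $S$ is Parry if and only if this alternate base, whose product is $b$, is Parry.

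\begin{lemma}\label{lem:reg}
Let $S$ be a scale, let $\tau\colon\cA\to\Q$ be linear with $\tau(\omega)>0$, and let $U$ be a positional numeration system with $U_n=\tau(s_n)$ for all large $n$.
\begin{enumerate}
\item If $S$ is closed, then $U$ is regular.
\item If $M$ is irreducible, then $U$ is regular if and only if $S$ is Parry.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:limit}, the quotient $U_{np-i}/U_{np-i-1}$ tends to $\pi(s_{-i})/\pi(s_{-i-1})$. So the necessity in (b) follows from Proposition~\ref{prop:known}(c).

We prove the two other implications together. In case (a), let $Y=S$. In case (b), with $S$ Parry, let $Y$ consist of $S$ and of the nonzero numbers $R^j(g)$, where $g$ is a gap and $j\ge0$. In both cases, $Y$ is a finite union of orbits under multiplication by $x^{\pm1}$, and $\pi$ is positive and injective on $Y$.

Consider a pair $(y,n)\in Y\times\Z$ with $\pi(y)\le\pi(s_{n+1})$. Its \emph{digit} is the integer $c\ge0$ such that $0<\pi(y-cs_n)\le\pi(s_n)$, and its \emph{successor} is $(y-cs_n,n-1)$. We have $y-cs_n\in Y$. Indeed, if $z\in Y$ and $\pi(s_n)<\pi(z)\le\pi(s_{n+1})$, then $z-s_n$ is a gap when $z=s_{n+1}$, and is $R(z)$ otherwise.

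Call a pair \emph{accessible} if it is an iterated successor of some $(s_{n+1},n)$. A nonzero digit multiplies $\pi(y)$ by one of finitely many positive factors, so $\pi(y)/\pi(s_{n+1})$ is bounded away from $0$ on accessible pairs. These therefore fall into finitely many classes under $(y,n)\sim(xy,n+p)$. By \eqref{eq:limit}, there is $n_0$ such that $U_n=\tau(s_n)$ and $0<\tau(y)\le U_{n+1}$ for all accessible pairs $(y,n)$ with $n\ge n_0$. For these pairs $\tau(y)$ is an integer, and if $n>n_0$ then
\[
\tau(y)-1=c\,U_n+\big(\tau(y-cs_n)-1\big)
\]
is the Euclidean division by $U_n$.

Thus, for $n>n_0$, the word $\rep_U(U_{n+1}-1)$ consists of the digits met on the way from $(s_{n+1},n)$ to a pair $(y,n_0)$, followed by a word of length $n_0+1$ depending only on $y$. These words are recognized by a finite automaton that runs through the classes of accessible pairs. We conclude by Proposition~\ref{prop:known}(a).
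\end{proof}

\section{Second step: Filling the gaps of a scale}\label{sec:fill}

We now show that once a scale contains a suitable finite set, any of its gaps can be cut into pieces that are terms of the scale. The new terms can moreover be kept close to a straight line.

\begin{definition}
Let $D\ge1$ be an integer. A \emph{stock} for $D$ is a finite set $\Gamma\subset\cA$ on which $\pi$ is positive and injective, which generates the additive group $D^{-1}\Z[x]$, and which spans a convex cone in $\cA_\R$ having $\omega$ in its interior.
\end{definition}

\begin{lemma}\label{lem:stock}
Let $\Omega$ be a neighborhood of $c\,\omega$ in $\cA_\R$, where $c>0$. There is $D_0\ge1$ such that $\Omega$ contains a stock for every large enough multiple $D$ of $D_0$.
\end{lemma}

\begin{proof}
We may assume that $\Omega$ is open and that $\pi>0$ on $\Omega$. Take a small simplex around $c\,\omega$ in the hyperplane $\pi=c$. Moving its vertices slightly, we get $v_1,\ldots,v_d\in\Omega\cap\cA$ with distinct images under $\pi$, spanning a cone with $\omega$ in its interior. Choose $D_0$ with $D_0v_i\in\Z[x]$ for all $i$. For $D$ a large multiple of $D_0$, the $v_i$ together with the elements $v_1+x^j/D$, $0\le j<d$, form the required stock.
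\end{proof}

The first half of the next proof is a standard argument on semigroups of lattice points; compare \cite{Lin,Kho}.

\begin{lemma}\label{lem:fill}
Let $\Gamma$ be a stock for $D$. There is a bounded set $B\subset\cA_\R$ with the following property. If $v\in D^{-1}\Z[x,x^{-1}]$ and $\pi(v)>0$, then for all large $n$, the element $v$ is a sum of elements of $x^{-n}\Gamma$ whose partial sums all lie in $\{\theta v:0\le\theta\le1\}+x^{-n}B$.
\end{lemma}

\begin{proof}
Let $B=\{\sum_{g\in\Gamma}t_gg:|t_g|\le1\}$. It contains finitely many points of the lattice $D^{-1}\Z[x]$. Choose an integer $C$ such that each of them is a combination of $\Gamma$ with integer coefficients in $[-C,C]$.

For large $n$, the element $x^nv$ belongs to the lattice, and by \eqref{eq:limit} the element $x^nv-C\sum_g g$ belongs to the cone spanned by $\Gamma$. So $x^nv=\sum_gt_gg$ with real numbers $t_g\ge C$. Since $\sum_g(t_g-\lfloor t_g\rfloor)g$ is a lattice point of $B$, we obtain $x^nv=\sum_gn_gg$ with integers $n_g\ge0$.

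Assign the time $j/n_g$ to the $j$-th copy of $g$, and order the summands by time, breaking ties arbitrarily. After a summand of time $\theta$, each $g$ has been used between $\theta n_g-1$ and $\theta n_g$ times. The partial sum then lies in $\theta x^nv+B$. It remains to multiply by $x^{-n}$.
\end{proof}

Suppose that a scale contains $\Gamma$ and that $v=s_{j+1}-s_j$ is as in the lemma. To \emph{fill} this gap is to insert the elements $s_j+v'$, where $v'$ runs over the partial sums. The gaps created in this way are terms of the scale.

\section{Subsequences of regular numeration systems}\label{sec:sub}

\begin{theorem}\label{thm:sub}
Let $V$ be a sequence of positive integers such that $V_{n+1}/V_n$ tends to a real number $b>1$. The following assertions are equivalent.
\begin{enumerate}
\item There are $p\ge1$ and a regular numeration system $U$ such that $U_{pn}=V_n$ for all large $n$.
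\item The sequence $V$ ultimately satisfies a linear recurrence over $\Z$ whose characteristic polynomial has $b$ as a simple dominant root.
\item For every large enough $p$, there are a regular numeration system $U$ and a $p$-periodic sequence of integers $k_n\ge0$ such that, for all large $n$,
\[
U_{pn}=V_n\qquad\text{and}\qquad U_{n+1}=U_n+U_{n-k_n}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
It is clear that (c) implies (a). Let us show that (b) implies (c). Let $M$ be the characteristic polynomial with its factors $X$ removed. There is a linear form $\tau\colon\cA\to\Q$ with $\tau(x^n)=V_n$ for all large $n$. Then $V_n=\tau(\omega)b^n+O(\theta^n)$ for some $\theta<b$. Since $V_n^{1/n}$ tends to $b$, we have $\tau(\omega)>0$.

Apply Lemma~\ref{lem:stock} with $\pi(\Omega)\subset(1,\sqrt b)$. We can choose $D$ so that $b^j\le D\le b^{j+1/2}$ for some integer $j$. Multiplying the stock by $D$, we get a stock $\Gamma$ for $1$ with $\pi(\Gamma)\subset(b^j,b^{j+1})$. Hence the orbits of the elements of $\Gamma\cup\{1\}$ form a scale. Filling its gaps between $x^j$ and $x^{j+1}$ gives a closed scale that contains $1$ and is contained in $\Z[x,x^{-1}]$.

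The length of such a scale can be increased by one. Indeed, a gap $s_{n+1}-s_n$ is equal to some term $s_i$, and inserting $s_n+s_{i-1}$ splits it into the two terms $s_{i-1}$ and $s_i-s_{i-1}$. So for every large $p$ we have such a closed scale of length $p$. We index it so that $s_0=1$. Then $s_{pn}=x^n$, and $s_{n+1}=s_n+s_{n-k_n}$ with $k_n\ge0$ periodic.

For large $n$, the numbers $\tau(s_n)$ are integers, and by \eqref{eq:limit} they are positive, strictly increasing and of exponential growth. Choose $n_1$ large, and set $U_n=n+1$ for $n<n_1$ and $U_n=\tau(s_n)$ for $n\ge n_1$. This is a positional numeration system, and it is regular by Lemma~\ref{lem:reg}.

We now show that (a) implies (b). The maximal modulus of the eigenvalues of $U$ is $\rho=b^{1/p}>1$. Let $a+1$ be the largest multiplicity of an eigenvalue of modulus $\rho$. By Proposition~\ref{prop:known}(b),
\[
U_n=\rho^n\big(n^aF(n)+n^{a-1}G(n)+O(n^{a-2})\big)
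\]
with real periodic functions $F\ne0$ and $G$. As $U$ is positive and increasing, we have $\rho F(n+1)\ge F(n)\ge0$. So $F$ is positive everywhere.

Suppose that $a\ge1$, and let $\mu$ be the maximum of $G/F$. By Proposition~\ref{prop:known}(a), we can choose an arithmetic progression of indices $n$, whose difference is a period of $F$ and $G$, with the following two properties. First, $G(n)=\mu F(n)$. Second, apart from a bounded number of final digits, $\rep_U(U_n-1)$ is a prefix of a fixed infinite word $t_1t_2\cdots$ with $t_1\ge1$. Along this progression, $U_n=\sum_{j=1}^nt_jU_{n-j}+O(1)$. Comparing the terms in $n^a\rho^n$ and in $n^{a-1}\rho^n$, we get
\[
F(n)=\sum_{j\ge1}t_j\rho^{-j}F(n-j),\qquad
G(n)=\sum_{j\ge1}t_j\rho^{-j}\big(G(n-j)-ajF(n-j)\big).
\]
These equalities give $G(n)<\mu F(n)$, a contradiction.

Hence $a=0$, and $V$ is ultimately a linear recurrence sequence with $V_n=F(pn)b^n+O(\theta^n)$ for some $\theta<b$. Since $V_{n+1}/V_n$ tends to $b$, the periodic sequence $F(pn)$ is constant. So $b$ is a simple dominant root of the minimal polynomial of $(U_{pn})$. This polynomial has integer coefficients, as its roots are algebraic integers.
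\end{proof}

Applying the construction of a closed scale to an irreducible $M$ gives the following counterpart of the theorems of Lind and Thurston.

\begin{corollary}\label{cor:perron}
Every Perron number is the product of a Parry alternate base. One may require that all expansions of $1$ be finite, with sum of digits $2$.
\end{corollary}

\begin{example}
Let $V=(1,7,13,55,\ldots)$ satisfy $V_{n+2}=V_{n+1}+6V_n$. Here $b=3$ and $V_n-3V_{n-1}=(-2)^{n+1}$ is unbounded, so $V$ is not regular \cite[Section 11]{CK}. As $x^2=x+6$, the orbits of $x,x+1,\ldots,x+5$ form a closed scale. Thus any numeration system with $U_{6n+i}=V_n+iV_{n-1}$ for $0\le i<6$ and large $n$ is regular. This shortcut needs a recurrence with nonnegative coefficients, on which see \cite{Han}. It is unavailable for $V_n=3^n+2^n$, which Theorem~\ref{thm:sub} also covers.
\end{example}

\section{Third step: Transducers that read their own output}\label{sec:trans}

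\begin{definition}
A \emph{looped transducer} consists of a finite alphabet $A$, three further symbols $0,*,\#$, a finite set of states $Q=Q_0\sqcup Q_1$, an initial state $q_1\in Q_0$ and a set $T$ of transitions. A transition $(q,c,u,q')$ goes from $q$ to $q'$, reads $c$ and writes $u\in A$. There is at most one transition for each pair $(q,c)$, and each transition is of one of three types:
\begin{itemize}
\item $c\in\{0,*\}$ and $q,q'\in Q_0$;
\item $c=\#$, $q\in Q_0$ and $q'\in Q_1$;
\item $c\in A$ and $q,q'\in Q_1$.
\end{itemize}
Let $\ell>N\ge2$. Set $u_0=\#$, and $u_n=0$ for $n<0$. The \emph{run with input $N$ and delay $\ell$} starts in $q_1$. At time $n\ge1$, it reads $*$ if $n=N$ and $u_{n-\ell}$ otherwise, writes a letter $u_n$, and moves from $q_n$ to $q_{n+1}$. It stops if no transition applies. The transducer \emph{accepts} $N$ if this run is infinite for some $\ell>N$.
\end{definition}

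The next lemma is the usual simulation of a Turing machine row by row.

\begin{lemma}\label{lem:turing}
Every recursively enumerable set $E\subseteq\{2,3,\ldots\}$ is the set of integers accepted by some looped transducer.
\end{lemma}

\begin{proof}
There is a Turing machine with cells $1,2,\ldots$ which never leaves its tape and behaves as follows on input $1^N$: if $N\in E$ it eventually idles forever, and otherwise it visits every cell. It suffices to run a semi-decision procedure for $E$ and to visit a new cell after each simulated step.

Write a configuration on $\ell-1$ cells as a word of length $\ell+1$, with two end markers and with the state recorded in the scanned cell. Each letter of the next configuration is a function $\Phi$ of the letter at the same place and of its two neighbors. We let $\Phi$ copy the end markers, and we leave it undefined when the head would move onto the right one.

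We treat $u_0=\#$ as a left end marker. In the states of $Q_0$, the transducer writes the initial configuration, using the symbol $*$ to detect the last of the $N$ input cells. At time $\ell$ it reads $\#$ and writes a right end marker. From then on it remembers the last two symbols read, and writes $u_n=\Phi(u_{n-\ell-2},u_{n-\ell-1},u_{n-\ell})$. So $u_0u_1\cdots$ lists the successive configurations, and the run is infinite if and only if the head stays in the first $\ell-1$ cells. This happens for some $\ell>N$ if and only if $N\in E$.
\end{proof}

\section{Our strategy}\label{sec:strategy}

From now on, $\delta$ is a Perron number that is neither Pisot nor Salem. We let $K=\Q(\delta)$, and we fix an embedding $\sigma\colon K\to\C$, other than the inclusion, with $|\sigma(\delta)|>1$. We work with scales for $b=\delta^m$, with $m$ large. The number $b$ is Perron and generates $K$, since any other embedding sends it to a number of smaller modulus.

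Given a looped transducer, we build scales $S(N,t)$ depending affinely on a small parameter $t=b^{-\ell}\xi$. Thanks to Lemma~\ref{lem:fill}, the Parry property reduces to the periodicity of two numbers $\xi$ and $h-2\xi$, where $h$ is fixed. The expansion of $\xi$ will list the output of a run, and that of $h-2\xi$ will list its transitions. The latter expansion begins with a term that depends on $t$. Subtracting this term brings in a second copy of the expansion of $\xi$, delayed by $\ell$ places, and this is how the transducer gets to read its output.

The main difficulty is to exclude all other ways for these two numbers to be periodic. For periodic numbers, $\sigma$ may be applied to the expansion term by term. We place the terms that encode letters and transitions at peaks of $\re\sigma$. A linear relation between the remainders can then only hold if they stay on these peaks.

\section{The scales attached to a transducer}\label{sec:build}

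Fix a looped transducer. Our scales have distinguished terms indexed by the set of \emph{sites}
\[
I=\{\#,*\}\sqcup A\sqcup T\sqcup\{\mov,\com,\tp\}.
\]
Each site $i$ has a \emph{height} $f_i$. It is $0$ for $\#$ and $*$, it is $1$ on $A\cup T$, and it is $4$ for the last three sites.

Each site also has an integer \emph{location} $\lambda_i$. Let $r=|A|+1$, $L=4^{r+1}$, $\nu=|Q|$ and $H=4\nu L+20$. Set $\lambda_0=0$ and $\lambda_\#=1$. Let $\lambda_c$, for $c\in A\cup\{*\}$, run over $4,4^2,\ldots,4^r$, and let $\lambda_q$, for $q\in Q$, run over $(\nu+1)L,(\nu+2)L,\ldots,2\nu L$. Finally, set
\[
\lambda_{(q,c,u,q')}=\lambda_q-2\lambda_u-\lambda_c,\quad
\lambda_\mov=H-2,\quad\lambda_\com=H-\lambda_*,\quad\lambda_\tp=H.
\]

\begin{lemma}\label{lem:loc}
Let $q\in Q$, let $i,j\in A\cup T$, and let $\mu\ge0$ be a sum of at most two distinct numbers among $1,4,\ldots,4^r$. If $2\lambda_i+\lambda_j+\mu=\lambda_q$, then $i\in A$ and $j$ is a transition $(q,c,i,q')$ with $\lambda_c=\mu$.
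\end{lemma}

\begin{proof}
Locations of transitions exceed $\nu L\ge\lambda_q/2$, so $i\in A$. Then $2\lambda_i+\mu<L$. Hence $\lambda_j>\nu L$, and $j$ is a transition $(\tilde q,c,u,q')$. The number
\[
\lambda_q-\lambda_{\tilde q}=(2\lambda_i+\mu)-(2\lambda_u+\lambda_c)
\]
is a multiple of $L$ of absolute value less than $L$, so it vanishes and $\tilde q=q$. Comparing the binary digits of odd and of even rank gives $u=i$ and $\lambda_c=\mu$.
\end{proof}

In particular, distinct transitions have distinct locations, and hence so do all sites. The sites of height at most $1$ have locations less than $H/2-10$, and those of height $4$ have locations greater than $H/2+10$.

Write $\kappa=1/\sigma(b)$ and $k=|\kappa|$. By Dirichlet's approximation theorem, there are arbitrarily large $m$ with $\re\kappa\ge k/2$. We take such an $m$, so large that $k$ and $H/b$ are as small as needed below. \emph{In this section and the next, all implied constants are absolute.} In particular, the choice of $m$ will not depend on $N$ or $t$.

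The pairs $(y,\sigma(y))$ with $y\in K$ are dense in $\R\times\R$ or in $\R\times\C$, according as $\sigma$ is real or not. So we can choose $h$, $g_q$ for $q\in Q$, and $a_c$ for $c\in A\cup\{\#,*\}$, in $K$ and within $1/b$ of $H$, $\lambda_q$ and $\lambda_c$ respectively, such that
\[
\sigma(h)=4+O(k),\qquad\sigma(a_c)=f_c+O(k),\qquad
\sigma(g_q)=\begin{cases}3+O(k),&q\in Q_0;\\4+O(k),&q\in Q_1.\end{cases}
\]
Set $a_0=0$ and
\begin{gather}
a_{(q,c,u,q')}=g_q-2a_u-a_c-g_{q'}/b,\label{eq:trans}\\
a_\mov=h-2a_\#-g_{q_1}/b,\qquad a_\com=h-a_*,\qquad a_\tp=h-h/b.\label{eq:special}
\end{gather}
Checking the three types of transitions, we see that for every site $i$,
\[
a_i=\lambda_i+O(H/b)\qquad\text{and}\qquad\sigma(a_i)=f_i+O(k).
\]
The \emph{zone} of the site $i$ is $Z_i=[a_i-1/b,\,a_i+3h/b]\cap[0,h)$. The zones are pairwise disjoint and lie to the right of $1/2$. We define $f\colon[0,h)\to\{-1,0,1,4\}$ by
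\[
f=f_i\ \text{ on }Z_i,\qquad f=0\ \text{ on }[0,1/2],\qquad f=-1\ \text{ elsewhere}.
\]

The \emph{skeleton} is the following finite subset of $K\cap[h/b,h]$.
\begin{itemize}
\item The point $h/b$, and for each site $i$ the points $a_i$ and $a_i^+$. Here $a_i^+=a_i+h/b$, except that $a_\mov^+=a_\mov+2h/b$. Note that $a_\tp^+=h$.
\item Points called \emph{guards}, whose images under $\sigma$ are $-1+O(k)$. We take one in $(1/3,1/2)$, one in $(a_i-1/b,a_i)$ for each site $i$, and one in $(a_i+2h/b,a_i+3h/b)$ for each site $i\ne\tp$.
\item A stock $\Gamma\subset(1/5,1/4)$ on which $|\sigma|\le k$, for an integer $D$ such that all the preceding points lie in $D^{-1}\Z[b]$. It exists by Lemma~\ref{lem:stock}, since $\sigma(\omega)=0$.
\end{itemize}
The orbits of the skeleton form a scale. We leave the intervals $[a_i,a_i^+]$ untouched. Every other interval $[v,v']$ between consecutive points of the skeleton is filled by Lemma~\ref{lem:fill}. As $|\kappa|<1$, we may take $n$ in that lemma so large that
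\begin{equation}\label{eq:filled}
\begin{gathered}
\text{the new gaps are less than $h/b^2$, and for each new term $s\in[v,v']$,}\\
\text{$\sigma(s)$ is within $k^2$ of the segment $[\sigma(v),\sigma(v')]$.}
\end{gathered}
\end{equation}
Call the resulting scale $S$. Apart from those coming from $[a_\mov,a_\mov^+]$, all its gaps are terms.

\begin{definition}
Let $N\ge2$ and $\Delta=b^{-N}a_*$, and let $t\in K$ satisfy $0<t<h/(2b)$. The scale $S(N,t)$ is obtained from $S$ by inserting
\[
a_\mov+\Delta,\quad a_\mov+\Delta+t,\quad a_\mov+\Delta+h/b-t,\quad a_\mov+\Delta+h/b.
\]
\end{definition}

Its length $p$ is independent of $N$ and $t$. The five new gaps are
\begin{equation}\label{eq:gaps}
\Delta,\quad t,\quad h/b-2t,\quad t,\quad h/b-\Delta.
\end{equation}
In what follows, remainders and periodicity refer to $S(N,t)$.

\begin{lemma}\label{lem:two}
Write $t=b^{-\ell}\xi$ with $\ell\ge1$ and $h/(2b)\le\xi<h/2$. Then $S(N,t)$ is Parry if and only if $\xi$ and $h-2\xi$ are periodic.
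\end{lemma}

\begin{proof}
Let $y\in K\cap(0,h)$. For $j\ge1$, the number $h-b^{-j}y$ lies in $(a_\tp,h)$, and its remainder is $(h-b^{1-j}y)/b$. So for all $j\ge0$, it is periodic if and only if $h-y$ is.

Only the gaps \eqref{eq:gaps} need to be examined. The gap $\Delta$ is a term. Since $h-a_*$ is a term, the choice $y=a_*$ shows that $h/b-\Delta$ is periodic. The choice $y=2\xi$ shows that $h/b-2t$ is periodic if and only if $h-2\xi$ is. Finally, $t$ is periodic if and only if $\xi$ is.
\end{proof}

Let $\eps=1/10$, and define a $\Q$-linear map $\psi\colon K\to\R$ by
\[
\psi(y)=\frac{\re\big(\kappa\,\sigma(y)\big)}{\re\kappa}.
\]
If $\sigma(y)=c+O(k)$ with $c$ real, then $\psi(y)=c+O(k)$. In particular,
\begin{equation}\label{eq:psi}
\psi(h)\ge4-\eps,\qquad\psi(g_q)\ge3-\eps\ \text{ for }q\in Q,\qquad\psi(g_q)\ge4-\eps\ \text{ for }q\in Q_1.
\end{equation}
The next lemma is the key to the construction.

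\begin{lemma}\label{lem:profile}
Suppose that $t$ is periodic, and let $y\in[0,h)$ be periodic.
\begin{enumerate}
\item We have $\psi(y)\le f(y)+\eps$.
\item If $y\in Z_i$ and $y\le a_i$, then $\psi\big(b(y-a_i)\big)\le\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the maximum of $|\sigma|$ over the terms of $S(N,t)$ in $[h/b,h)$. By construction, $C\le O(1)+|\sigma(t)|$. All gaps within $[h/b,h]$ are at most $h/b$, so an expansion uses at most one term from each interval $[h/b^{j+1},h/b^j)$. If $z$ is periodic, then $\sigma(R^n(z))$ tends to $0$, because $|\kappa|<1$. So $\sigma(z)$ is the sum of the images of the terms of its expansion. This gives $|\sigma(z)|\le2Ck^j$ for periodic $z<h/b^j$. Taking $z=t$, we get $C\le O(1)+2Ck$, whence $C=O(1)$. Therefore
\begin{equation}\label{eq:small}
\sigma(z)=O(k^j)\qquad\text{for all $j\ge0$ and all periodic }z<h/b^j.
\end{equation}
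In particular $\sigma(t)=O(k)$, and the four inserted terms have images $\sigma(a_\mov)+O(k)$.

We prove (a). If $y<h/b$, it follows from \eqref{eq:small}. Otherwise, let $v\le y<v'$ be consecutive points of the skeleton. By \eqref{eq:filled}, the preceding observation, and \eqref{eq:small} applied to $R(y)$, the number $\sigma(y)$ is within $O(k)$ of the segment $[\sigma(v),\sigma(v')]$. Now $[v,v')$ is contained in a zone, or is contained in $[0,1/2]$, or has two guards as endpoints. In each case, $\sigma(v)$ and $\sigma(v')$ are within $O(k)$ of real numbers not exceeding $f(y)$. Hence $\psi(y)\le f(y)+O(k)$.

For (b), we may assume that $y<a_i$. Then $y$ lies in a filled interval each of whose endpoints is a guard or $a_i$. Since $f_i\ge0$, we have $\re\sigma\le\re\sigma(a_i)$ at both endpoints. Moreover $R(y)<h/b^2$. So \eqref{eq:filled} and \eqref{eq:small} give $\re\sigma(y)\le\re\sigma(a_i)+O(k^2)$, and
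\[
\psi\big(b(y-a_i)\big)=\frac{\re\sigma(y-a_i)}{\re\kappa}\le O(k).\qedhere
\]
\end{proof}

\section{Parry parameters and infinite runs}\label{sec:runs}

Both proofs of this section involve a delay $\ell$, letters $u_n$, and numbers $\xi_0,\xi_1,\ldots$ with $t=b^{-\ell}\xi_0$ and
\begin{equation}\label{eq:xi}
\xi_n=a_{u_n}+\xi_{n+1}/b.
\end{equation}
For $n<0$, we set $u_n=0$ and $\xi_n=b^n\xi_0$, so that \eqref{eq:xi} holds automatically. For $n\ge1$, we set
\[
\eta_n=\xi_{n-\ell}+e_n,\qquad\text{where }e_n=\begin{cases}b^{n-N}a_*,&n\le N;\\0,&n>N.\end{cases}
\]
Then $\eta_1=b(t+\Delta)$. Let $\chi_n$ be $1$ if $n=N$ and $0$ otherwise. As soon as \eqref{eq:xi} holds for the index $n-\ell$, we have
\begin{equation}\label{eq:eta}
\eta_n=a_{u_{n-\ell}}+\chi_na_*+\eta_{n+1}/b.
\end{equation}

\begin{proposition}\label{prop:complete}
If the transducer accepts $N$, then $S(N,t)$ is Parry for some $t$.
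\end{proposition}

\begin{proof}
Take an infinite run with delay $\ell>N$ and transitions $\theta_1,\theta_2,\ldots$. It is ultimately periodic, since after time $\ell$ its future is determined by the current state and the last $\ell$ letters written. Hence the numbers
\[
\xi_n=\sum_{j\ge n}a_{u_j}b^{n-j}\quad(n\ge0),\qquad\xi'_n=\sum_{j\ge n}a_{\theta_j}b^{n-j}\quad(n\ge1)
\]
form ultimately periodic sequences in $K\cap(0,h/2)$. Set $t=b^{-\ell}\xi_0$, and note that $\xi_0$ is close to $1$. Since $\xi_n\in(a_{u_n},a_{u_n}^+)$, we have $R(\xi_n)=\xi_{n+1}/b$. So all the $\xi_n$ are periodic, and likewise all the $\xi'_n$.

By \eqref{eq:trans} and \eqref{eq:eta}, the bounded sequence $z_n=g_{q_n}-2\xi_n-\xi'_n-\eta_n$ satisfies $z_n=z_{n+1}/b$. So it vanishes, and \eqref{eq:special} gives
\[
h-2\xi_0=a_\mov+(g_{q_1}-2\xi_1)/b=(a_\mov+\Delta+t)+\xi'_1/b.
\]
As $0<\xi'_1/b<h/(2b)<h/b-2t$, the remainder of $h-2\xi_0$ is $\xi'_1/b$, which is periodic. We conclude by Lemma~\ref{lem:two}.
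\end{proof}

\begin{proposition}\label{prop:sound}
If $S(N,t)$ is Parry for some $t$, then the transducer accepts $N$.
\end{proposition}

\begin{proof}
Write $t=b^{-\ell}\xi_0$ as in Lemma~\ref{lem:two}. Then $\xi_0$ and $\xi'_0=h-2\xi_0\in(0,a_\tp]$ are periodic, and Lemma~\ref{lem:profile} applies.

Call $y\in K$ \emph{tame} if $y<h/2$ and either $y$ is periodic or $\psi(y)\le\eps$. We will use two facts.
\begin{enumerate}[label=(T\arabic*)]
\item A tame $y$ satisfies $\psi(y)\le1+\eps$. If moreover $\psi(y)>\eps$, then $y$ is periodic and lies in a zone $Z_i$ with $i\in A\cup T$.
\item If $y\in Z_i$ is periodic, $i\ne\mov$ and $b(y-a_i)<h/2$, then $b(y-a_i)$ is tame.
\end{enumerate}
The first follows from Lemma~\ref{lem:profile}(a). The second follows from Lemma~\ref{lem:profile}(b) if $y\le a_i$, and from $y-a_i=R(y)$ otherwise.

\medskip
\emph{We first locate $\xi_0$ and $\xi'_0$.} Applying $\psi$ to $2\xi_0+\xi'_0=h$, we get $2f(\xi_0)+f(\xi'_0)\ge4-4\eps$. Since $f(\xi_0)\le1$, this forces $f(\xi'_0)=4$ and $f(\xi_0)\ge0$.

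Suppose that $\xi'_0\in Z_\tp$. The number $b(\xi'_0-a_\tp)=h-2b\xi_0$ then lies in $[-1,0]$, and $\psi(h-2b\xi_0)\le\eps$ by Lemma~\ref{lem:profile}(b). The periodic number $b\xi_0$ is at most $(h+1)/2$, so $\psi(b\xi_0)\le1+\eps$. Thus $\psi(h)\le2+3\eps$, contrary to \eqref{eq:psi}.

Suppose that $\xi'_0\in Z_\com$. Then $\xi_0=\lambda_*/2+O(H/b)$. The integer $\lambda_*/2$ is an odd power of $2$ less than $L$, so it is not the location of a site. Thus $f(\xi_0)=-1$, again a contradiction.

Therefore $\xi'_0\in Z_\mov$. It follows that $\xi_0=1+O(H/b)$, and since $f(\xi_0)\ge0$, that $\xi_0\in Z_\#$. In particular,
\begin{equation}\label{eq:low}
\psi(y)\le\eps\qquad\text{for every periodic }y\le\xi_0.
\end{equation}
Each $e_n$ is periodic with $f(e_n)=0$, so we also have $\psi(e_n)\le\eps$.

\medskip
\emph{We now show that the expansion of $\xi'_0$ starts with $a_\mov+\Delta+t$.} Set $u_0=\#$, $\xi_1=b(\xi_0-a_\#)$ and $z=b(\xi'_0-a_\mov)$. Both numbers are at least $-1$, and $2\xi_1+z=g_{q_1}$ by \eqref{eq:special}. So both are at most $g_{q_1}+2<h/2$. By (T2), $\xi_1$ is tame, and hence
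\[
\psi(z)\ge3-\eps-2(1+\eps)=1-3\eps.
\]
If $z<0$, then $\psi(z)\le\eps$ by Lemma~\ref{lem:profile}(b). If $0\le z<b\Delta$, then $z=bR(\xi'_0)$ is periodic and $\psi(z)\le\eps$ by \eqref{eq:low}. If $b\Delta\le z<b(\Delta+t)$, then $z-e_1=bR(\xi'_0)$ is periodic and less than $bt\le\xi_0$, so $\psi(z)\le2\eps$. All three cases are impossible, and so $z\ge\eta_1$. On the other hand, $z<h/2<h-bt$. Hence $\xi'_0$ lies between the second and the third inserted terms, and $\xi'_1=z-\eta_1$ is equal to $bR(\xi'_0)$. In particular, $\xi'_1$ is tame.

\medskip
\emph{We finally construct the run.} We prove by induction on $n\ge1$ that there are letters $u_1,\ldots,u_{n-1}\in A$, states $q_1,\ldots,q_n$ and numbers $\xi_1,\ldots,\xi_n,\xi'_n$, extending those already chosen, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For $1\le j<n$, there is a transition from $q_j$ to $q_{j+1}$ that writes $u_j$, and reads $*$ if $j=N$ and $u_{j-\ell}$ otherwise. If $n>N$, then $\ell>N$.
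\item For $0\le j<n$, the number $\xi_j$ is periodic and less than $h/2$, and $\xi_j=a_{u_j}+\xi_{j+1}/b$.
\item The numbers $\xi_n$ and $\xi'_n$ are tame, and $2\xi_n+\xi'_n+\eta_n=g_{q_n}$.
\end{enumerate}
The case $n=1$ has just been established. Assume these properties for some $n$.

If $n\le\ell$, then $\psi(\xi_{n-\ell})\le\eps$ by \eqref{eq:low}. If $n>\ell$, then $\psi(\xi_{n-\ell})\le1+\eps$ by (ii). In this second case, (i) shows that $\ell\ne N$ and that $\#$ was read at time $\ell$, so that $q_n\in Q_1$. In both cases, \eqref{eq:psi} and (iii) yield
\[
2\psi(\xi_n)+\psi(\xi'_n)\ge3-3\eps.
\]
By (T1), both $\psi(\xi_n)$ and $\psi(\xi'_n)$ are then at least $1-5\eps>\eps$. So $\xi_n$ and $\xi'_n$ are periodic, and lie in zones $Z_i$ and $Z_j$ with $i,j\in A\cup T$.

Since $n+1-\ell\le n$, we now know that $0\le\eta_{n+1}<h$. By (iii) and \eqref{eq:eta}, the equality
\[
2\lambda_i+\lambda_j+\big(\lambda_{u_{n-\ell}}+\chi_n\lambda_*\big)=\lambda_{q_n}
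\]
holds up to $O(H/b)$. Both sides are integers, so it holds exactly. By Lemma~\ref{lem:loc}, we have $i\in A$ and $j=(q_n,c,i,q')$, with $\lambda_c=\lambda_{u_{n-\ell}}+\chi_n\lambda_*$. If $n\ne N$, this means that $c=u_{n-\ell}$. If $n=N$, it means that $c=*$ and $u_{N-\ell}=0$, whence $\ell>N$. In both cases $a_c=a_{u_{n-\ell}}+\chi_na_*$.

Set $u_n=i$, $q_{n+1}=q'$, $\xi_{n+1}=b(\xi_n-a_i)$ and $\xi'_{n+1}=b(\xi'_n-a_j)$. Properties (i) and (ii) hold for $n+1$. By \eqref{eq:trans} and \eqref{eq:eta},
\[
2\xi_{n+1}+\xi'_{n+1}+\eta_{n+1}=b\,(g_{q_n}-2a_i-a_j-a_c)=g_{q_{n+1}}.
\]
As $\xi_{n+1},\xi'_{n+1}\ge-1$ and $\eta_{n+1}\ge0$, the numbers $\xi_{n+1}$ and $\xi'_{n+1}$ are at most $g_{q_{n+1}}+2<h/2$. They are tame by (T2), which completes the induction.

By (i), we have $\ell>N$, and the run with input $N$ and delay $\ell$ is infinite.
\end{proof}

\section{Undecidability}\label{sec:undec}

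We are ready to state our main result.

\begin{theorem}\label{thm:main}
Let $\delta$ be a Perron number of degree $d$ that is neither Pisot nor Salem, and let $E\subseteq\{2,3,\ldots\}$ be recursively enumerable. There are integers $m,p\ge1$ and an algorithm which, given $N\ge2$, produces
\begin{itemize}
\item a finite system $\Sigma_N$ of homogeneous linear equations with integer coefficients in the unknowns $U_1,\ldots,U_{dp}$, and
\item a recurrence $\mathcal R_N$ of the form $U_n=\sum_{j=1}^{dp}c_j(n)U_{n-j}$ for $n>dp$, where the functions $c_j$ are rational-valued and $p$-periodic,
\end{itemize}
such that the following assertions are equivalent. Here $M$ is the minimal polynomial of $\delta^m$.
\begin{enumerate}
\item The integer $N$ belongs to $E$.
\item Some regular numeration system satisfies $\Sigma_N$ and the linear recurrence with characteristic polynomial $X\,M(X^p)$.
\item Some regular numeration system satisfies $\mathcal R_N$.
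\end{enumerate}
\end{theorem}

\begin{proof}
Take the transducer given by Lemma~\ref{lem:turing}, and the data $m$, $p$, $S$ built from it in Section~\ref{sec:build}. These are finite data, independent of $N$. Index $S(N,t)$ so that $s_0=h/b$. Then
\[
s_n=v_n+t\,v'_n,\qquad v_{n+p}=bv_n,\qquad v'_{n+p}=bv'_n,
\]
where $v_n,v'_n\in K$ do not depend on $t$ and can be computed from $N$. We have $v'_0=0$, and $v'_i=1$ for one index $i$ with $0<i<p$. For $\alpha,\beta\in K$, write $y_n=\alpha v_n+\beta v'_n$. Let $W_N$ be the $\Q$-vector space of all the sequences $(\Tr y_n)_{n\ge1}$, where $\Tr$ is the trace from $K$ to $\Q$. Since $b$ is Perron,
\begin{equation}\label{eq:trace}
\lim_{j\to\infty}b^{-j}\Tr(b^jy)=y\qquad\text{for all }y\in K.
\end{equation}
In particular, the form $\tau(y)=\Tr(\alpha y)$ satisfies $\tau(\omega)=\alpha$.

\emph{If $N\in E$, then there is a regular system $U$ with $(U_n)_{n\ge1}\in W_N$.} Indeed, Proposition~\ref{prop:complete} gives a Parry scale $S(N,t)$. By \eqref{eq:trace}, for $j$ large, the sequence $(\Tr(b^js_n))_{n\ge1}$ is positive and strictly increasing. Its denominators are bounded. So for a suitable positive integer multiple $\alpha$ of $b^j$, the numbers $U_0=1$ and $U_n=\Tr(\alpha s_n)$, $n\ge1$, form a positional numeration system. It is regular by Lemma~\ref{lem:reg}.

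\emph{If a regular system $U$ ultimately agrees with an element of $W_N$, then $N\in E$.} Indeed, since $U$ is strictly increasing, we have $y_{n+1}\ne y_n$, and then $y_{n+1}>y_n$ for all $n$ by \eqref{eq:trace}. From $y_p-y_0=\alpha(h-h/b)$ we get $\alpha>0$. Set $t=\beta/\alpha$. The numbers $\alpha t$ and $\alpha(h/b-2t)$ are among the differences $y_{n+1}-y_n$, so $0<t<h/(2b)$. Thus $(y_n/\alpha)$ is the scale $S(N,t)$. It is Parry by Lemma~\ref{lem:reg}, and $N\in E$ by Proposition~\ref{prop:sound}.

The elements of $W_N$ satisfy the recurrence with characteristic polynomial $M(X^p)$. Let $\Sigma_N$ be a system of equations for the space formed by their first $dp$ terms. A sequence $(U_n)_{n\ge0}$ of integers satisfies the conditions in (b) exactly when $(U_n)_{n\ge1}\in W_N$. Hence (a) and (b) are equivalent.

It remains to define $\mathcal R_N$. Given $n$, let $n',n''\in\{n-p,\ldots,n-1\}$ be congruent to $0$ and to $i$ modulo $p$. As $K$-linear forms in $(\alpha,\beta)$, the elements $y_{n'}$ and $y_{n''}$ are independent. So $y_n=c'y_{n'}+c''y_{n''}$, where $c',c''\in K$ depend only on $N$ and on $n$ modulo $p$. Write $c'$ and $c''$ in the basis $1,b^{-1},\ldots,b^{1-d}$, use that multiplication by $b^{-1}$ lowers indices by $p$, and take traces. This gives a recurrence $\mathcal R_N$ of the required form, satisfied by all elements of $W_N$. Its right-hand side only involves indices congruent to $0$ or $i$.

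Conversely, let $U$ be an integer solution of $\mathcal R_N$. As the trace form is nondegenerate, we can choose $y_p$ and $y_i$, hence $\alpha$ and $\beta$, so that $U_n=\Tr y_n$ for all $n\in\{1,\ldots,dp\}$ congruent to $0$ or $i$. By induction, $U_n=\Tr y_n$ for all $n>dp$. Hence (a) and (c) are equivalent.
\end{proof}

Choosing for $E$ a set that is not recursive, we obtain the announced result.

\begin{corollary}\label{cor:main}
It is undecidable whether a linear recurrence with periodic rational coefficients is satisfied by some regular numeration system, even for a certain fixed order and period. Moreover, there is a linear recurrence with constant integer coefficients for which it is undecidable whether a given rational subspace contains the initial conditions of a regular numeration system.
\end{corollary}

\begin{example}\label{ex:quadratic}
Let $\delta=(9+3\sqrt5)/2$, the number used in \cite[Section 14]{CK} against Hollander's conjecture. Its conjugate $(9-3\sqrt5)/2$ exceeds $1$. So the fixed recurrence of Corollary~\ref{cor:main} can be taken of the form
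\[
U_{n+2p}=\Tr(\delta^m)\,U_{n+p}-9^m\,U_n\qquad(n\ge1).
\]
\end{example}

\section{Comments on Hollander's problem}\label{sec:comments}

Hollander's conjecture would have passed the restrictions of the dominant root case on to the polynomial $M$ in $M(X^p)$. Theorem~\ref{thm:sub} shows that, when $p$ is free, any monic integer polynomial with a simple dominant root occurs. Theorem~\ref{thm:main} shows that, when $M$ and $p$ are fixed, the set of initial conditions giving regular systems can encode an arbitrary computation.

This complexity does not come from the individual systems. To see it, we recall Schmidt's argument \cite{Sch}, in the form used in \cite{CCK} and \cite[Section 15]{CK}. Given a scale in $K$ and $y\in K\cap[0,1)$, let $y_n$ be $b^n$ times the first remainder of $y$ that is less than $b^{-n}$. The $y_n$ lie in $[0,1)$ and in a fixed lattice, and $by_n-y_{n+1}$ ranges over a known finite set. The number $y$ is periodic exactly when some value $y_n$ is repeated. In Example~\ref{ex:quadratic}, once $|\sigma(y_n)|$ exceeds a computable bound it tends to infinity, and below this bound there are finitely many possible values. So the regularity of each single system is decidable there. It follows that no computable function of $N$ bounds the smallest initial conditions of a regular system as in Theorem~\ref{thm:main}(b), when $E$ is not recursive.

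The same argument shows that the hypothesis on $\delta$ cannot be dropped. If $b$ is a Pisot number, all conjugates of the $y_n$ are bounded, so every scale is Parry. By Lemma~\ref{lem:reg}, every numeration system with characteristic polynomial $X\,M(X^p)$ is then regular.

Two questions are not settled here. The first is whether the regularity of a single linear numeration system is always decidable. This includes deciding whether a given Salem number is a Parry number, about which our method says nothing. The second is whether Corollary~\ref{cor:main} remains true when the input is only a recurrence with constant coefficients, with no condition on the initial values. Our proof needs either such conditions or periodic coefficients in order to keep the skeleton in place.

\end{document}
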